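\documentclass[10pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\h}{\mathrm{H}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
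\newcommand{\buncon}[1]{\mathcal{B}un^{\nabla}_{#1}}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator{\Map}{Map}

\title{Abelianization of connections on principal bundles\\ and non-abelian bundle gerbes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every principal bundle with connected structure group carries a connection that is locally gauge equivalent to an abelian one. The bundle is not stabilized, the base is not changed, and its dimension is arbitrary. It follows that non-abelian bundle gerbes admit adjusted connections that are locally abelian Green--Schwarz systems. The same method yields a converse to the Chern--Weil theorem: for a compact connected structure group, the real characteristic classes vanish if and only if the characteristic forms of some connection vanish identically. Finally, we show that all bundle gerbes for the string 2-group of a simple group admit connections with vanishing adjusted curvature if and only if the group has rank one.
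\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Connections on non-abelian bundle gerbes were for a long time well understood only under the condition of fake-flatness. This condition has two drawbacks. It forces the principal bundle underlying the gerbe to be flat, and it forces the connection to be locally gauge equivalent to an abelian one \cite{Gastel,SaemannSchmidt}. Adjusted connections avoid both \cite{KimSaemann,RSW}. Building on work of T\'ellez-Dom\'inguez \cite{Tellez}, Waldorf has recently developed their global theory and proved that they exist \cite{Waldorf}.

Let $\Gamma$ be a smoothly separable, central Lie 2-group with a splitting and an adapted adjustment, as in \cite{Waldorf}. We write $G:=\pi_0\Gamma$, and $\fa$ for the Lie algebra of $\pi_1\Gamma$. The adjustment determines an invariant symmetric bilinear form $b\colon\fg\times\fg\to\fa$. A connection on a $\Gamma$-bundle gerbe is locally given by a $\fg$-valued 1-form $\beta$ and an $\fa$-valued 2-form $\rho$, with curvatures
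\begin{equation}\label{eq:curvatures}
F=\dd\beta+\tfrac12[\beta\wedge\beta],\qquad
H=\dd\rho+b(\beta\wedge\dd\beta)+\tfrac13\,b(\beta\wedge[\beta\wedge\beta]).
\end{equation}
Fake-flatness means $F=0$, and $H$ is called the adjusted curvature.

In this article we ask how much of the new freedom is demanded by topology. Are there gerbes on which the non-abelian terms in \eqref{eq:curvatures} cannot be avoided? Which gauge invariant curvature forms can be made to vanish? By Waldorf's lifting theorem, every connection on the underlying principal $G$-bundle is induced by one on the gerbe. Hence, these are first of all questions about ordinary principal bundles, and we answer them in that generality.

We call a connection \emph{locally abelian} if every point has a neighborhood on which, in a suitable gauge, its connection form takes values in an abelian subalgebra of $\fg$. Our first result is proved in Section~\ref{sec:abelianization}.

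\begin{maintheorem}\label{main:abelian}
Let $G$ be a connected Lie group. Every principal $G$-bundle over a smooth manifold admits a locally abelian connection.
\end{maintheorem}

For example, every complex vector bundle has a unitary connection that is locally a direct sum of connections on line bundles. In contrast to the splitting principle, this holds over the given base. The theorem does not provide a reduction to a maximal torus, which is usually obstructed: no non-trivial $\mathrm{SU}(2)$-bundle over a sphere has one. For the same reason it fails for real analytic connections (Remark~\ref{rem:analytic}). For gerbes we obtain the following, see Section~\ref{sec:local}.

\begin{maincorollary}\label{main:gerbes}
Suppose $G=\pi_0\Gamma$ is connected and finite-dimensional. Then every $\Gamma$-bundle gerbe admits an adjusted and adapted connection whose local forms $\beta$ take values in the Lie algebra of a torus, so that locally
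\[
F=\dd\beta\qquad\text{and}\qquad H=\dd\rho+b(\beta\wedge\dd\beta).
\]
\end{maincorollary}

Thus, topology may force a connection out of the fake-flat sector, but it never forces the non-abelian terms in \eqref{eq:curvatures} to be present.

Our second objective is to control characteristic forms. We say that a manifold is \emph{of finite type} if it is homotopy equivalent to a finite CW complex. All invariant polynomials and characteristic classes below are homogeneous of positive degree. The next two theorems are proved in Section~\ref{sec:chernweil}.

\begin{maintheorem}\label{main:converse}
Let $G$ be a compact connected Lie group, and let $P$ be a principal $G$-bundle over a manifold of finite type. The following are equivalent:
\begin{enumerate}[(1)]
\item All real characteristic classes of $P$ vanish.
\item $P$ admits a connection with $Q(F)=0$ for every invariant polynomial $Q$.
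\item $P$ admits a connection that is locally pulled back from $\R^2$, with values in a one-dimensional subspace of $[\fg,\fg]$.
\end{enumerate}
\end{maintheorem}

The bundles in this theorem need not be flat; consider, for instance, any non-trivial $\mathrm{SU}(2)$-bundle over $S^n$ with $n>4$. There is also a version in which only some of the classes vanish.

\begin{maintheorem}\label{main:relations}
Let $G$ and $P$ be as in Theorem~\ref{main:converse}. Let $K\subseteq G$ be a closed connected subgroup with $G=K\cdot[G,G]$, such that every invariant polynomial of $K$ extends to one of $G$. Let $J$ be the set of invariant polynomials of $G$ that vanish on $\fk$. If the classes of $P$ defined by $J$ vanish, then $P$ admits a connection with $Q(F)=0$ for all $Q\in J$.
\end{maintheorem}

This applies to the Euler class, to the odd Chern classes, and to the Chern classes above a given degree. It also shows, for semisimple $G$, that two bundles with the same real characteristic classes carry connections with the same characteristic forms (Example~\ref{ex:relations}).

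Our third objective is the equation $H=0$. It implies $b(F\wedge F)=0$, i.e., the flatness of the Chern--Simons 2-gerbe. The class of $b(F\wedge F)$ vanishes for every $\Gamma$-bundle gerbe, so Theorem~\ref{main:relations} might suggest that there is no obstruction. This turns out to be wrong. The following is proved in Sections~\ref{sec:zero} and~\ref{sec:obstruction}.

\begin{maintheorem}\label{main:flat}
Suppose that $\pi_1\Gamma=\mathrm{U}(1)$, that $G=\pi_0\Gamma$ is compact, connected and semisimple, and that $b\neq0$. Let $\cG$ be a $\Gamma$-bundle gerbe over a manifold of finite type, with underlying principal $G$-bundle $P$.
\begin{enumerate}[(i)]
\item If all real characteristic classes of $P$ vanish, then $\cG$ admits an adjusted and adapted connection with $H=0$, which is locally pulled back from $\R^2$.
\item If $b$ is definite and $\cG$ admits an adjusted and adapted connection with $\dd H=0$, then the real characteristic classes of $P$ vanish in all degrees greater than $2\dim G$.
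\item Suppose $\fg$ is simple. Then every $\Gamma$-bundle gerbe over every closed manifold admits an adjusted and adapted connection with $H=0$ if and only if $G$ has rank one.
\end{enumerate}
\end{maintheorem}

Part (ii) is an analogue of Bott's vanishing theorem for foliations \cite{Bott}, with $\dim G$ in the role of the codimension. In rank at least two there is a gap between (i) and (ii), and we do not determine exactly which gerbes admit $H=0$. We also do not treat disconnected groups $G$.

We now describe the relation to earlier work. Abelian reductions of gauge fields go back to 't~Hooft \cite{tHooft}, whose gauges have monopole singularities; the obstructions to regular reductions are discussed by Blau and Thompson \cite{BlauThompson}. It is known in physics that instanton number can be carried by intersecting vortex sheets in a flat background \cite{EngelhardtReinhardt}, and Theorem~\ref{main:abelian} can be read as a version of this picture for all bundles in all dimensions. Characteristic forms have been prescribed after stabilization \cite{SimonsSullivan}, and for groups that are large compared to the dimension of the base \cite{Datta}. To our knowledge, the statements above are new for a fixed group and a base of arbitrary dimension.

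The proofs use the classifying space $Z$ of the sheaf of connections of the desired kind \cite{BBP}, and lift classifying maps along $Z\to BG$. Rationally, a lift is supplied by the normalizer of a torus. At a prime $p$, it is supplied by flat connections, i.e., by the group $G^\delta$ obtained by making $G$ discrete. Milnor conjectured that $BG^\delta\to BG$ is an isomorphism in mod $p$ homology, and proved that it is surjective \cite{Milnor}. The conjecture holds in a stable range for classical groups \cite{Suslin}, but we do not assume it. We use instead a decomposition of $BG$ due to Jackowski, McClure and Oliver \cite{JMO}, and make its pieces discrete, in the spirit of the discrete models of Broto, Levi and Oliver \cite{BLO}. The rational and the $p$-adic lifts agree on a torus, and we show that this suffices to glue them. The gluing uses the arithmetic square, as does the construction of self-maps of $BG$ in \cite{JMO}.

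\section{Locally abelian connections}

In this section we introduce the class of connections used in all existence proofs, together with its classifying space. Manifolds are finite-dimensional, connected, and without boundary.

Throughout Sections~2 and~3, $G$ is a compact connected Lie group with commutator subgroup $G'$, and $K\subseteq G$ is a closed connected subgroup. We fix a maximal torus $S$ of $K$, let $N$ be its normalizer in $K$, and set $W:=N/S$.

\subsection{Local models}

\begin{definition}
A 1-form $\beta\in\Omega^1(U,\fg)$ is called \emph{toral} if it takes values in the Lie algebra $\fs$ of $S$. It is called a \emph{vortex} if
\[
\beta=\varphi^*\alpha\cdot\xi
\]
for a smooth map $\varphi\colon U\to\R^2$, a 1-form $\alpha\in\Omega^1(\R^2)$, and an element $\xi\in\fg'$. A connection on a principal $G$-bundle is \emph{$K$-abelian} if around every point there is a local section whose connection form is toral or a vortex.
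\end{definition}

This is a local condition, and it is preserved by pullback along arbitrary smooth maps. Every $K$-abelian connection is locally abelian. For $K=1$ we obtain the connections of Theorem~\ref{main:converse}\,(3), since the zero form is a vortex.

\begin{lemma}\label{lem:forms}
Let $Q$ be an invariant polynomial of $G$ that vanishes on $\fk$. Then the curvature of a $K$-abelian connection satisfies $Q(F)=0$.
\end{lemma}

\begin{proof}
If $\beta$ is toral, then $F=\dd\beta$ takes values in $\fs\subseteq\fk$. If $\beta$ is a vortex, then $F=\omega\cdot\xi$ with $\omega=\varphi^*\dd\alpha$, and $Q(F)=Q(\xi)\,\omega^{d}$, where $d$ is the degree of $Q$. For $d\geq2$ we have $\omega^d=0$. For $d=1$ we have $Q(\xi)=0$, because invariant linear forms vanish on $\fg'=[\fg,\fg]$.
\end{proof}

\subsection{The classifying space}

Let $\cF$ be a sheaf of groupoids (a stack) on the site of smooth manifolds. Two objects over $M$ are \emph{concordant} if they are isomorphic to the restrictions of one object over $M\times\R$ to $M\times\{0\}$ and $M\times\{1\}$. The \emph{classifying space} $|\cF|$ is the realization of the simplicial groupoid $[n]\mapsto\cF(\mathbb{A}^n)$, where $\mathbb{A}^n$ is the affine span of the standard $n$-simplex. It receives a natural map $\cF(\mathrm{pt})\to|\cF|$. We use the following theorem of Berwick-Evans, Boavida de Brito and Pavlov.

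\begin{theorem}[{\cite[Thm.~1.1]{BBP}}]\label{th:bbp}
For every manifold $M$, there is a bijection between the concordance classes of objects of $\cF(M)$ and the set $[M,|\cF|]$ of homotopy classes. It is natural in $M$ and $\cF$.
\end{theorem}

For a Lie group $L$, let $\buncon{L}$ be the sheaf of principal $L$-bundles with connection. We have $|\buncon{L}|\simeq BL$, naturally in $L$, and Theorem~\ref{th:bbp} assigns to a bundle its usual classifying map. The groupoid $\buncon{L}(\mathrm{pt})$ has the homotopy type $BL^\delta$, and its map to $|\buncon{L}|$ is the canonical map $BL^\delta\to BL$; see \cite[\S5]{BNV} and \cite[\S13.3]{ADH}.

The $K$-abelian connections form a full subsheaf $\cA_K\subseteq\buncon{G}$. We set $Z_K:=|\cA_K|$. Since $N$ has Lie algebra $\fs$, extension of the structure group gives morphisms
\begin{equation}\label{eq:sheaves}
\buncon{S}\to\buncon{N}\to\cA_K\to\buncon{G}.
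\end{equation}
They induce maps $i\colon BN\to Z_K$ and $\pi\colon Z_K\to BG$. Moreover, $\cA_K(\mathrm{pt})=\buncon{G}(\mathrm{pt})$, which gives a map $j\colon BG^\delta\to Z_K$.

\begin{proposition}\label{prop:Z}
\begin{enumerate}[(a)]
\item The composite $\pi\circ j$ is homotopic to the canonical map, and the restrictions of $i$ and $j$ to $BS^\delta$ are homotopic.
\item If the classifying map of a principal $G$-bundle $P$ lifts up to homotopy along $\pi$, then $P$ admits a $K$-abelian connection.
\item If $G=K\cdot G'$, then $Z_K$ is simply connected.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (a) is the naturality of $\cF(\mathrm{pt})\to|\cF|$, applied to \eqref{eq:sheaves}.

For (b), a lift corresponds by Theorem~\ref{th:bbp} to a bundle $P'$ with a $K$-abelian connection. By naturality, $P'$ and $P$ have homotopic classifying maps, so they are isomorphic.

For (c), all objects over the point are isomorphic, so $Z_K$ is connected. By Theorem~\ref{th:bbp} it remains to show that every bundle with connection over $S^1$ is concordant in $\cA_K$ to the trivial one. Such an object is determined up to isomorphism by its holonomy $g\in G$. Since $K$ and $G'$ are compact and connected, we can write $g=\exp(\xi_1)\exp(\xi_2)$ with $\xi_1\in\fk$ and $\xi_2\in\fg'$. Choose 1-forms $\alpha_1,\alpha_2$ on $S^1$, supported in disjoint arcs, such that $\alpha_1\xi_1+\alpha_2\xi_2$ has holonomy $g$. On the trivial bundle over $S^1\times\R$, consider the connection form
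\[
t\,\alpha_1\,\xi_1+t\,\alpha_2\,\xi_2,
\]
where $t$ is the coordinate of $\R$. Near every point one of the two summands vanishes. The first is toral after a constant gauge transformation, because $\xi_1$ is conjugate to an element of $\fs$. The second is locally a vortex. This is the required concordance.
\end{proof}

\section{Lifting theory}

In this section we prove the homotopical statement on which all existence results rest. It uses only the formal properties listed in Proposition~\ref{prop:Z}.

\subsection{Discrete models at a prime}

Let $p$ be a prime. A closed subgroup $R\subseteq G$ is \emph{$p$-toral} if its identity component is a torus and $\pi_0R$ is a $p$-group. It is \emph{$p$-stubborn} if, in addition, $N_G(R)/R$ is finite and has no non-trivial normal $p$-subgroup. Let $\mathcal{R}_p$ be the category of orbits $G/R$ with $R$ $p$-stubborn, and of $G$-maps between them. We need two known results.
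\begin{itemize}
\item The morphism sets of $\mathcal{R}_p$ are finite, and the projection
\[
\hocolim_{G/R\in\mathcal{R}_p}\;EG\times_GG/R\;\longrightarrow\;BG
\]
is an isomorphism in mod $p$ homology \cite[Thm.~1.4 and Prop.~1.6]{JMO}.
\item If $R$ is a compact Lie group whose identity component is a torus, then $BR^\delta\to BR$ is an isomorphism in mod $p$ homology \cite[Lemma~3]{Milnor}.
\end{itemize}

\begin{lemma}\label{lem:discrete}
There is a space $X_p$ with a map $a_p\colon X_p\to BG^\delta$ such that
\begin{enumerate}[(a)]
\item the composite $X_p\to BG^\delta\to BG$ is an isomorphism in mod $p$ homology, and
\item the map $BS^\delta\to BG^\delta$ factors through $a_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\mathcal{R}_p$ has discrete morphism sets, we may forget the topology of the orbits and form
\[
X_p:=\hocolim_{G/R\in\mathcal{R}_p}\;EG^\delta\times_{G^\delta}(G/R)^\delta .
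\]
We let $a_p$ be the projection to $BG^\delta$. The maps
\[
EG^\delta\times_{G^\delta}(G/R)^\delta\to EG\times_GG/R
\]
are natural in $G/R$ and cover $BG^\delta\to BG$. Each of them is a model for $BR^\delta\to BR$, and hence a mod $p$ homology isomorphism. The same is then true for the induced map of homotopy colimits, and (a) follows from the theorem of Jackowski, McClure and Oliver.

For (b), choose a maximal torus $T$ of $G$ containing $S$. Let $R\subseteq N_G(T)$ be the preimage of a Sylow $p$-subgroup of $N_G(T)/T$. Then $N_G(R)\subseteq N_G(T)$, and $N_G(R)/R$ is finite of order prime to $p$. Thus $R$ is $p$-stubborn, and $BS^\delta\to BG^\delta$ factors through $BR^\delta\to X_p$.
\end{proof}

\subsection{The lifting theorem}

For a simply connected space $Y$, we write $c_p\colon Y\to Y_p$ for the $p$-completion and $\ell\colon Y\to Y_\Q$ for the rationalization. We set $\widehat Y:=\prod_pY_p$ and $c:=(c_p)\colon Y\to\widehat Y$. All these spaces are simply connected. The following facts are standard.
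\begin{enumerate}[(L1)]
\item A mod $p$ homology isomorphism $X\to X'$ induces a bijection $[X',Y_p]\to[X,Y_p]$. A rational homology isomorphism induces a bijection $[X',Y_\Q]\to[X,Y_\Q]$ \cite{Bousfield}.
\item The arithmetic square: $Y$ is the homotopy pullback of $\widehat Y\to(\widehat Y)_\Q\leftarrow Y_\Q$. No finiteness assumption on $Y$ is needed \cite{DDK}.
\item The Hasse principle: if $X$ is a finite complex and the homotopy groups of $Y$ are finitely generated, then $[X,Y]\to\prod_p[X,Y_p]$ is injective \cite[\S3]{Sullivan}.
\end{enumerate}

Let $\iota\colon BK\to BG$ be induced by the inclusion.

\begin{definition}
A map $f\colon X\to BG$ \emph{reduces rationally to $K$} if there is a homomorphism of graded algebras $\chi\colon\h^*(BK,\Q)\to\h^*(X,\Q)$ with $f^*=\chi\circ\iota^*$. We use the same term for the bundle classified by $f$.
\end{definition}

The rings $\h^*(BG,\Q)$ and $\h^*(BK,\Q)$ are polynomial, so $BG_\Q$ and $BK_\Q$ are products of Eilenberg--MacLane spaces. Hence, $f$ reduces rationally to $K$ if and only if there is a map $g\colon X\to BK_\Q$ with $\iota_\Q\circ g\simeq\ell\circ f$.

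\begin{theorem}\label{th:lifting}
Let $Z$ be a simply connected space with maps
\[
\pi\colon Z\to BG,\qquad j\colon BG^\delta\to Z,\qquad i\colon BN\to Z.
\]
Suppose that $\pi\circ j$ is homotopic to the canonical map, and that $i$ and $j$ have homotopic restrictions to $BS^\delta$. Let $X$ be a finite connected complex, and suppose $f\colon X\to BG$ reduces rationally to $K$. Then there is a map $h\colon X\to Z$ with $\pi\circ h\simeq f$.
\end{theorem}

\begin{proof}
We construct a lift at each prime and a rational lift, compare them, and glue. We write $\epsilon\colon BG^\delta\to BG$ for the canonical map.

\emph{Step 1: the lift at $p$.} By Lemma~\ref{lem:discrete}\,(a) and (L1), there is a map $s_p\colon BG\to Z_p$ with
\begin{equation}\label{eq:sp}
s_p\circ\epsilon\circ a_p\simeq c_p\circ j\circ a_p .
\end{equation}
Let $\pi_{(p)}\colon Z_p\to BG_p$ be the completion of $\pi$. We claim that
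\begin{equation}\label{eq:section}
\pi_{(p)}\circ s_p\simeq c_p
\qquad\text{and}\qquad
s_p|_{BS}\simeq c_p\circ i|_{BS}.
\end{equation}
By (L1), the first relation can be tested after composition with $\epsilon\circ a_p$, and there we have
\[
\pi_{(p)}\circ s_p\circ\epsilon\circ a_p\simeq\pi_{(p)}\circ c_p\circ j\circ a_p\simeq c_p\circ\pi\circ j\circ a_p\simeq c_p\circ\epsilon\circ a_p .
\]
The second can be tested on $BS^\delta$, because $BS^\delta\to BS$ is a mod $p$ homology isomorphism. By Lemma~\ref{lem:discrete}\,(b) and \eqref{eq:sp}, the restriction of $s_p$ to $BS^\delta$ is homotopic to $c_p\circ j|_{BS^\delta}$. By assumption, this is homotopic to $c_p\circ i|_{BS^\delta}$, which proves the claim.

We combine the maps $s_p$ into $s\colon BG\to\widehat Z$. Then
\begin{equation}\label{eq:torus}
s|_{BS}\simeq c\circ i|_{BS}.
\end{equation}

\emph{Step 2: the rational lift.} The map $BN\to BK\to BK_\Q$ is a rational homology isomorphism, as $K$ is connected. By (L1), there is a map $r\colon BK_\Q\to Z_\Q$ whose restriction to $BN$ is homotopic to $\ell\circ i$. We also choose $g\colon X\to BK_\Q$ with $\iota_\Q\circ g\simeq\ell\circ f$.

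\emph{Step 3: comparison.} Set $Y:=(\widehat Z)_\Q$, and consider the maps
\[
u:=s_\Q\circ\iota_\Q,\qquad v:=c_\Q\circ r
\]
from $BK_\Q$ to $Y$. Their restrictions to $BS$ are homotopic to $\ell\circ s|_{BS}$ and $\ell\circ c\circ i|_{BS}$, respectively. These are homotopic by \eqref{eq:torus}.

Choose $n>\dim X$, and let $\tau\colon Y\to Y_{\leq n}$ be the $n$-th Postnikov stage. The map $BS\to BN$ is a regular covering with finite group $W$, and $BN$ has a CW model with finite skeleta. By Lemma~\ref{lem:averaging} in the appendix, $\tau\circ u$ and $\tau\circ v$ have homotopic restrictions to $BN$. By (L1) they are homotopic on $BK_\Q$. Since $[X,Y]\to[X,Y_{\leq n}]$ is a bijection, we conclude that $u\circ g\simeq v\circ g$. In other words,
\begin{equation}\label{eq:compatible}
\ell\circ(s\circ f)\simeq c_\Q\circ(r\circ g).
\end{equation}

\emph{Step 4: gluing.} By \eqref{eq:compatible} and (L2), there is a map $h\colon X\to Z$ with $c\circ h\simeq s\circ f$. For every prime $p$, \eqref{eq:section} gives
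\[
c_p\circ\pi\circ h\simeq\pi_{(p)}\circ c_p\circ h\simeq\pi_{(p)}\circ s_p\circ f\simeq c_p\circ f .
\]
Now (L3) shows that $\pi\circ h\simeq f$.
\end{proof}

\begin{remark}
We do not claim that $s_p\circ\epsilon\simeq c_p\circ j$ holds on all of $BG^\delta$, as it would if Milnor's conjecture were known. The proof needs this relation only on $X_p$ and on $BS^\delta$.
\end{remark}

\begin{remark}
Let $G$ be semisimple, so that $G^\delta$ is perfect. We may apply Theorem~\ref{th:lifting} with $K=1$ to Quillen's plus construction $Z=(BG^\delta)^+$. It shows that every element of finite order in $\pi_n(BG)$ lifts to $\pi_n((BG^\delta)^+)$. This is a counterpart for homotopy groups of Milnor's surjectivity theorem in homology.
\end{remark}

\section{Connections on principal bundles}

In this section we derive our results about ordinary gauge theory. They all follow from the next statement, which combines Proposition~\ref{prop:Z} and Theorem~\ref{th:lifting}.

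\begin{theorem}\label{th:master}
Let $G$ be a compact connected Lie group, and let $K\subseteq G$ be a closed connected subgroup with $G=K\cdot G'$. If a principal $G$-bundle over a manifold of finite type reduces rationally to $K$, then it admits a $K$-abelian connection. \qed
\end{theorem}

\subsection{Abelianization}\label{sec:abelianization}

\begin{proof}[Proof of Theorem~\ref{main:abelian}]
The structure group reduces to a maximal compact subgroup, which is connected. So we may assume that $G$ is compact, and we take $K=G$. The base has the homotopy type of a finite-dimensional complex. Hence the classifying map factors through a finite connected subcomplex $X$ of a CW model of $BG$ with finite skeleta. The inclusion $X\to BG$ trivially reduces rationally to $G$. By Theorem~\ref{th:lifting} it lifts to $Z_G$, and Proposition~\ref{prop:Z}\,(b) provides the connection.
\end{proof}

The proof shows that the local connection forms can be taken in the Lie algebra of a fixed torus of $G$. The global holonomy, on the other hand, is not restricted at all.

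\begin{proposition}
Let $P$ be a principal bundle with compact connected structure group and a connection $\eta$, and let $\gamma_1,\dots,\gamma_m$ be the edges of a finite graph embedded in the base. Then $P$ has a locally abelian connection with the same parallel transport as $\eta$ along every $\gamma_k$.
\end{proposition}

\begin{proof}
Choose disjoint closed balls $D_k$ such that $D_k$ meets the graph in one segment in the interior of $\gamma_k$. Pull back a locally abelian connection along a smooth map that is homotopic to the identity and constant on each $D_k$. This gives a locally abelian connection on $P$ whose connection form vanishes in some gauge over $D_k$. In this gauge we add a form $\alpha_k\xi_k$, where $\xi_k\in\fg$, and $\alpha_k$ is supported in the interior of $D_k$ and has integral $1$ along $\gamma_k$. The result is still locally abelian. A factor $\exp(-\xi_k)$ has been inserted into the parallel transport along $\gamma_k$, and the exponential map is surjective.
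\end{proof}

\begin{remark}\label{rem:analytic}
For a real analytic connection, the local holonomy groups coincide with the restricted holonomy group \cite[Ch.~II, \S10]{KN}. So a locally abelian analytic connection over a simply connected base has abelian holonomy, and for compact $G$ the bundle reduces to a torus. Over $S^n$ with $n>2$, this is possible only for the trivial bundle.
\end{remark}

\subsection{Characteristic forms}\label{sec:chernweil}

For a compact connected group $G$, the Chern--Weil homomorphism identifies the ring of invariant polynomials with $\h^*(BG,\R)$, compatibly with restriction to closed connected subgroups.

\begin{proof}[Proof of Theorem~\ref{main:relations}]
By assumption, $\iota^*\colon\h^*(BG,\R)\to\h^*(BK,\R)$ is surjective, and its kernel is annihilated by the classifying map of $P$. Both statements then hold with rational coefficients. Hence $P$ reduces rationally to $K$. By Theorem~\ref{th:master} it has a $K$-abelian connection, and Lemma~\ref{lem:forms} completes the proof.
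\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:converse}]
Lemma~\ref{lem:forms} with $K=1$ shows that (3) implies (2), and (2) implies (1) by the Chern--Weil theorem. If $G$ is semisimple, then (1) implies (3) by Theorem~\ref{th:master} with $K=1$.

In general, let $C$ be the identity component of the center of $G$, and assume (1). The real characteristic classes of $P/C$ and of $P/G'$ are classes of $P$, and so they vanish. Since $G/C$ is semisimple, $P/C$ has a connection as in (3). The curvature of any connection on the torus bundle $P/G'$ is exact, so $P/G'$ has a flat connection. Now $G\to G/C\times G/G'$ is a finite covering, and the two connections determine one on $P$. Over a small ball, any pair of sections of $P/C$ and $P/G'$ lifts to a section of $P$. We choose the first section so that its connection form is a vortex, and the second one parallel. Then the connection form of the lift is a vortex.
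\end{proof}

\begin{example}\label{ex:relations}
Theorem~\ref{main:relations} applies to the following pairs $K\subseteq G$. In each case the base is of finite type, and the classes are taken with real coefficients.
\begin{enumerate}[(i)]
\item $\mathrm{SO}(2n-1)\subseteq\mathrm{SO}(2n)$ with $n\geq2$. An oriented vector bundle of rank $2n$ with vanishing Euler class has a metric connection with vanishing Euler form. It need not have a nowhere vanishing section.
\item $\mathrm{U}(k)\subseteq\mathrm{U}(n)$ with $k\geq1$. If the Chern classes $c_{k+1},\dots,c_n$ vanish, then so do the corresponding Chern forms of some unitary connection.
\item $\mathrm{Sp}(n)\subseteq\mathrm{SU}(2n)$. If the odd Chern classes vanish, then so do the odd Chern forms of some connection.
\item The diagonal in $G\times G$, with $G$ semisimple. Two principal $G$-bundles with the same characteristic classes have connections with $Q(F_1)=Q(F_2)$ for all invariant polynomials $Q$.
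\end{enumerate}
\end{example}

\section{Bundle gerbes with connections}

In this section, $\Gamma$ is a smoothly separable, central crossed module with a splitting and an adapted adjustment $\kappa$, in the sense of \cite[\S\S2.1, 2.2]{Waldorf}. We assume that $G:=\pi_0\Gamma$ is a connected, finite-dimensional Lie group. We write $q$ for the linear section on $\fg$ determined by the splitting, and $b$ for the invariant bilinear form of $\kappa$. Connections on $\Gamma$-bundle gerbes are always adjusted and adapted. We do not distinguish between isomorphic gerbes, as connections can be transported along isomorphisms \cite[\S4.2]{Waldorf}.

\subsection{Local data}\label{sec:local}

A $\Gamma$-bundle gerbe $\cG$ has an underlying principal $G$-bundle $P$, and a connection on $\cG$ induces one on $P$. We use the following results of \cite{Waldorf}.
\begin{enumerate}[(W1)]
\item Every connection on $P$ is induced by a connection on $\cG$. This is established in the proof of the existence of connections in \cite[\S6.2]{Waldorf}, where the connection on $P$ is arbitrary.
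\item Suppose $\cG$ has a connection, and $\beta$ is the connection form of a local section of $P$ near a point. On a smaller neighborhood, $\cG$ is isomorphic to the trivial gerbe with the $\Gamma$-connection
\[
\bigl(q(\beta),\ \rho+\tfrac12\kappa_*(q(\beta)\wedge q(\beta))\bigr)
\]
for some $\fa$-valued 2-form $\rho$. Changing $\rho$ by an exact form does not change the isomorphism class. The fake-curvature is $q(F)$ and the adjusted curvature is $H$, with $F$ and $H$ as in \eqref{eq:curvatures} \cite[\S4.4]{Waldorf}.
\item The 3-form $H$ is globally defined and satisfies $\dd H=b(F\wedge F)$. A connection can be shifted by any global $\fa$-valued 2-form $\lambda$. This replaces $H$ by $H+\dd\lambda$ and does not change the connection on $P$ \cite[\S\S2.3, 4.1]{Waldorf}.
\end{enumerate}

\begin{proof}[Proof of Corollary~\ref{main:gerbes}]
Choose a connection on $P$ as in the proof of Theorem~\ref{main:abelian}, and lift it by (W1). Apply (W2) to local sections whose connection forms take values in the Lie algebra of a torus. Then $[\beta\wedge\beta]=0$, and \eqref{eq:curvatures} reduces to the stated formulas.
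\end{proof}

\subsection{Vanishing adjusted curvature}\label{sec:zero}

From now on we make the assumptions of Theorem~\ref{main:flat}. Isomorphism classes of $\Gamma$-bundle gerbes over a manifold $M$ correspond naturally to homotopy classes of maps from $M$ to a classifying space $B\Gamma$ \cite{BaezStevenson,NikolausWaldorf}. This space is the homotopy fibre of the k-invariant $k\colon BG\to K(\Z,4)$ of $\Gamma$. Up to a non-zero factor, the real class of $k$ is the Chern--Weil class of $b$ \cite[\S\S5.2, 6.1]{Waldorf}.

Since $G$ is semisimple and $b\neq0$, we can take $k$ as one of the polynomial generators of $\h^*(BG,\Q)$. Hence $B\Gamma$ is simply connected with finitely generated homotopy groups, $B\Gamma_\Q$ is a product of Eilenberg--MacLane spaces, and
\begin{equation}\label{eq:BGamma}
\h^*(B\Gamma,\Q)=\h^*(BG,\Q)/(k)
\end{equation}
is a polynomial ring on $\operatorname{rank}G-1$ generators; compare \cite{BaezStevenson}.

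Theorem~\ref{main:converse} and (W1) immediately give connections for which $H$ is closed. The remaining task is to make it exact. We achieve this by constructing the connection over a larger base.

\begin{proof}[Proof of Theorem~\ref{main:flat}\,(i)]
Let $f\colon M\to B\Gamma$ classify $\cG$. By \eqref{eq:BGamma} and the hypothesis, $f$ is zero in reduced rational cohomology. So $\ell\circ f$ is null-homotopic, and $f$ lifts to the homotopy fibre $\Phi$ of $\ell\colon B\Gamma\to B\Gamma_\Q$. The space $\Phi$ is simply connected, because $\pi_2(B\Gamma)=\pi_1(G)$ is finite. Its homotopy groups are torsion, and therefore $\widetilde{\h}_*(\Phi,\Q)=0$.

Choose a CW model for $\Phi$. As $M$ is of finite type, the lift can be deformed into a finite subcomplex $Y_0$. The finite-dimensional space $\h_3(Y_0,\Q)$ maps to zero in $\h_3(\Phi,\Q)$. Hence it already maps to zero in the homology of a finite connected subcomplex $Y\supseteq Y_0$. Let $U$ be an open subset of a Euclidean space that is homotopy equivalent to $Y$. We have obtained a factorization of $f$ up to homotopy,
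\[
M\xrightarrow{\ \psi\ }U\longrightarrow\Phi\longrightarrow B\Gamma,
\]
in which $\psi$ can be taken smooth, and $\psi^*$ vanishes on $\h^3(U,\R)$.

Let $\cG'$ be the gerbe over $U$ classified by $U\to B\Gamma$, so that $\psi^*\cG'\cong\cG$. The real characteristic classes of its underlying bundle $P'$ vanish, since they are pulled back from $\Phi$. By Theorem~\ref{main:converse}, $P'$ has a connection whose local forms are vortices. By (W1), it lifts to a connection on $\cG'$, and the adjusted curvature $H'$ of this lift is closed by (W3). Therefore $\psi^*H'=\dd\lambda$ for a 2-form $\lambda$ on $M$. We pull the connection back to $\cG$ and shift it by $-\lambda$. The result has $H=0$.

It remains to find its local form. We apply (W2) to a vortex $\beta=\varphi^*\alpha\cdot\xi$. Then $\beta\wedge\dd\beta$, $[\beta\wedge\beta]$ and $\kappa_*(q(\beta)\wedge q(\beta))$ all vanish. So $\dd\rho=H=0$, and after shrinking the neighborhood we may assume $\rho=0$. The $\Gamma$-connection is then the pullback of $(\alpha\cdot q(\xi),0)$ along $\varphi$.
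\end{proof}

\subsection{A vanishing theorem}\label{sec:obstruction}

The obstruction comes from linear algebra. The use of a vector of maximal rank in the following proof is taken from Moore's treatment of flat bilinear forms \cite{Moore}.

\begin{lemma}\label{lem:isotropic}
Let $V$ be a finite-dimensional real vector space, let $(E,b)$ be a Euclidean vector space of dimension $r$, and let $F\in\Lambda^2V^*\otimes E$ satisfy $b(F\wedge F)=0$. Then $F$ vanishes on a subspace of $V$ of codimension at most $r$. In particular, every product of more than $r$ components of $F$ is zero.
\end{lemma}

\begin{proof}
For $v\in V$, define $F_v\colon V\to E$ by $F_v(w):=F(v,w)$. Choose $v$ such that the rank $m$ of $F_v$ is maximal. Let $E_0$ be the image and $L$ the kernel of $F_v$, so that $L$ has codimension $m\leq r$.

We first show that $F(w,x)\in E_0$ for all $w\in V$ and $x\in L$. Suppose not, and choose $u_1,\dots,u_m$ such that the vectors $F_v(u_k)$ form a basis of $E_0$. For small $t\neq0$, the $m+1$ vectors
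\[
F_{v+tw}(u_k)=F_v(u_k)+tF_w(u_k)
\qquad\text{and}\qquad
t^{-1}F_{v+tw}(x)=F(w,x)
\]
are then linearly independent. This contradicts the maximality of $m$.

Now let $w,x\in L$ and $u\in V$. Evaluating $b(F\wedge F)=0$ on $(v,u,w,x)$ gives
\[
b(F(v,u),F(w,x))-b(F(v,w),F(u,x))+b(F(v,x),F(u,w))=0 .
\]
The last two terms vanish, so $F(w,x)$ is orthogonal to $E_0$. It also lies in $E_0$, and $b$ is definite. Hence $F(w,x)=0$.

Consequently, the components of $F$ lie in the ideal of $\Lambda V^*$ generated by the $m$-dimensional annihilator of $L$. The $(m+1)$-st power of this ideal is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:flat}\,(ii)]
By (W3), the induced connection on $P$ satisfies $b(F\wedge F)=0$. We apply Lemma~\ref{lem:isotropic} to each tangent space, with $E=\fg$ and the inner product $\pm b$. It shows that $Q(F)=0$ for every invariant polynomial $Q$ of degree greater than $\dim G$. These forms represent all real characteristic classes of degree greater than $2\dim G$.
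\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:flat}\,(iii)]
If $G$ has rank one, then \eqref{eq:BGamma} vanishes in positive degrees. So the hypothesis of (i) holds for every $\Gamma$-bundle gerbe.

If $G$ has rank at least two, then \eqref{eq:BGamma} contains a non-zero class $x$ of some degree $m>2\dim G$, and $x$ comes from $BG$. Choose a CW model for $B\Gamma$ with finite skeleta, and let $Y$ be its $m$-skeleton, so that $x|_Y\neq0$. Let $D$ be a compact smooth manifold with boundary that is homotopy equivalent to $Y$. Its double $M$ is closed and retracts onto $D$, so that $\h^*(Y,\Q)\to\h^*(M,\Q)$ is injective. The gerbe classified by $M\to Y\to B\Gamma$ therefore has a non-zero characteristic class of degree $m$. Since $\fg$ is simple, $b$ is definite. By (ii), this gerbe admits no connection with $\dd H=0$.
\end{proof}

\begin{remark}
The bound in Lemma~\ref{lem:isotropic} is attained by the curvature of the product of $r$ Hopf bundles over $(S^2)^r$. Moreover, the equation $b(F\wedge F)=0$ does not force \emph{all} characteristic classes to vanish, even for simple $G$. For the round sphere $S^{2n}$, the Levi-Civita connection has vanishing Pontryagin forms, while the Euler class is non-zero.
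\end{remark}

\appendix

\section{Maps into rational spaces}

We prove the averaging statement used in Step~3 of Theorem~\ref{th:lifting}. It is a non-abelian form of the usual transfer argument. We include a proof because the homotopy groups of the target are not finite-dimensional in our application.

\begin{lemma}\label{lem:averaging}
Let $B$ be a connected CW complex with finite skeleta, and let $\varpi\colon\widetilde B\to B$ be a connected regular covering with finite group $W$. Let $Y$ be a simply connected rational space with $\pi_k(Y)=0$ for $k>n$. If $u,v\colon B\to Y$ satisfy $u\circ\varpi\simeq v\circ\varpi$, then $u\simeq v$.
\end{lemma}

\begin{proof}
Homotopy classes of maps into $Y$ are determined on the $(n+1)$-skeleton, so we may assume that $B$ is finite. Let $C$ be the component of $\Map(\widetilde B,Y)$ containing $u\circ\varpi$ and $v\circ\varpi$. It is preserved by $W$, since $u\circ\varpi$ is a fixed point, which we take as the base point. As $\widetilde B$ is finite, $C$ is a nilpotent rational space \cite[Thms.~II.2.5 and II.3.11]{HMR}. Thus $\pi_1C$ is a uniquely divisible nilpotent group, and the higher homotopy groups are $\Q$-vector spaces. They vanish above degree $n$.

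The projection $EW\times_W\widetilde B\to B$ is a homotopy equivalence. Maps from $EW\times_W\widetilde B$ to $Y$ are the same as sections of the bundle $EW\times_W\Map(\widetilde B,Y)\to BW$. Hence $u$ and $v$ define two sections of $EW\times_WC\to BW$, and it suffices to show that these are vertically homotopic.

The obstructions lie in the non-abelian cohomology set $\h^1(W,\pi_1C)$ and in the groups $\h^k(W,\pi_kC)$ for $2\leq k\leq n$. The latter vanish, because $W$ is finite and the coefficients are $\Q$-vector spaces. The upper central series of $\pi_1C$ is finite and $W$-invariant, and its quotients are $\Q$-vector spaces. Induction along this series, using the exact sequence of pointed sets of a central extension, shows that $\h^1(W,\pi_1C)$ is a single point.
\end{proof}

\end{document}
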